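\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\bb}{\overline{\beta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The $(\beta)$-distortion of trees by a single induction]{The $(\beta)$-distortion of countably branching trees by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Baudier: if a Banach space has an equivalent norm with $(\beta)$-modulus of power type $p>1$, then the countably branching tree of height $h$ embeds into it only with distortion $\Omega(\log(h)^{1/p})$. The proof is one induction about one fixed map, and it extracts no subtrees. We also treat the parasol graphs, recall why the bound for trees is sharp, and obtain from the same induction the known estimates for compression and for binary trees.
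\end{abstract}

\maketitle

\section{Introduction}

We start with the notation. Graphs are unweighted and carry their shortest path metric $\rho$. The vertices of the complete countably branching tree $T^\omega_h$ are the words of length at most $h$ in the alphabet $\bn$. The root is the empty word $\emptyset$, the length of $u$ is $|u|$, and the edges join $u$ to $ui$ for $i\in\bn$. Thus $\rho(u,uv)=|v|$, and $\rho(uv,uw)=|v|+|w|$ when $v$ and $w$ have different first letters.

The \emph{distortion} of an injective map $f$ from a graph $G$ into a Banach space $Y$ is $\lip(f)\lip(f^{-1})$, and $c_Y(G)$ is the infimum of these distortions. After multiplication by a scalar, a map of distortion $D<\infty$ satisfies
\[
\rho(x,y)\le\|f(x)-f(y)\|\le D\rho(x,y)\qquad(x,y\in G).
\]
We call a map with this property a \emph{$D$-embedding}. Two norms on $Y$ are \emph{$K$-equivalent} if, after one is rescaled, their ratio lies in $[1,K]$. Passing from one to the other changes distortions by a factor of at most $K$.

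\medskip

A sequence is \emph{$t$-separated} if any two of its terms are at distance at least $t$. For those $t>0$ for which the unit ball $B_Y$ contains such a sequence, the \emph{$(\beta)$-modulus} of $Y$ is
\[
\bb_Y(t):=1-\sup\Big\{\inf_{j}\frac{\|x+y_j\|}{2}\ :\ x\in B_Y,\ (y_j)_{j\ge1}\subset B_Y\text{ is $t$-separated}\Big\}.
\]
Rolewicz's property $(\beta)$, in Kutzarova's formulation \cite{Kut}, is the positivity of $\bb_Y$. The modulus has \emph{power type $p>1$ with constant $\gamma>0$} if $\bb_Y(t)\ge\gamma t^p$ for all these $t$. In that case, if a point $a$ and a $\sigma$-separated sequence $(z_j)_{j\ge1}$, with $\sigma>0$, all lie within distance $R$ of a point $b$, then
\begin{equation}\label{beta}
\inf_j\|z_j-a\|\le 2R\big(1-\gamma(\sigma/R)^p\big).
\end{equation}
This is just the definition, with $x=(b-a)/R$ and $y_j=(z_j-b)/R$. We need nothing else about $Y$.

\medskip

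Baudier \cite{Bau} proved that $c_Y(T^\omega_h)=\Omega(\log(h)^{1/p})$ whenever $Y$ has an equivalent norm with $(\beta)$-modulus of power type $p$. This is an asymptotic counterpart of Bourgain's theorem on binary trees \cite{Bou}, and it quantifies a result of Baudier, Kalton and Lancien \cite{BKL}. His proof follows Kloeckner \cite{Klo}, who combined a fork lemma like Matou\v{s}ek's \cite{Mat} with the self-improvement method of Johnson and Schechtman \cite{JS}. The bound has since been derived from Poincar\'e-type inequalities by Baudier and Gartland \cite{BG} (see also \cite[Section 14.3]{BL}), and from Ramsey's theorem by Malthaner \cite{Mal}.

The simplest earlier proof known to us, and the closest to ours, is that of Baudier and Zhang \cite[Section 2.1]{BZ}. It has three stages. First, \eqref{beta} is applied to an embedded star. Next, a copy of the tree of half the height is selected level by level, and a new embedding is defined on it and shown to have smaller distortion. Finally, the resulting recursion for the numbers $c_Y(T^\omega_{2^k})$ is solved.

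In Section 2.1 we reach the same bound, with the same constant, without selecting a tree, defining a new embedding or solving a recursion. The induction hypothesis concerns a single path: \emph{every edge with enough room below it begins a downward path of length $2^k$ whose ends are mapped close together}. Because the first edge can be prescribed, the hypothesis supplies the separated sequence needed for the next step. The direct use of \eqref{beta} and the doubling of scales come from the papers above, and our contribution is this choice of hypothesis. Taking two consecutive steps with a fork between them is also akin to the lifting argument of Lima and Randrianarivony for uniform quotient maps \cite{LR}.

Section 2.2 proves the companion bound of \cite{Bau} for parasol graphs, and Section 2.3 recalls why the bound for trees is sharp. Section 3 applies the induction to two other known results. Section 2.1 does not depend on these later parts.

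\section{Embeddings into spaces with property $(\beta)$}

\subsection{Countably branching trees}

\begin{lemma}[Path bending lemma]\label{path}
Let $\bb_Y$ have power type $p>1$ with constant $\gamma$, let $f\colon T^\omega_h\to Y$ be a $D$-embedding, and let $0<\eta<2^p\gamma/D^{p-1}$. If $k\ge0$ and $|u|+2^k\le h$, then every $i\in\bn$ is the first letter of a word $w$ of length $2^k$ such that
\[
\|f(uw)-f(u)\|\le 2^k(D-k\eta).
\]
\end{lemma}

\begin{proof}
For $k=0$ take $w=i$. Assume the statement for $k$, let $|u|+2^{k+1}\le h$, and put $L=D-k\eta$. Apply the statement to $u$ and $i$, obtaining $w$. Then apply it to $uw$ and each $j\in\bn$, obtaining $w_j$. The points $f(u)$ and $f(uww_j)$ lie within $2^kL$ of $f(uw)$, so $1\le L\le D$. The words $w_j$ have different first letters, so the points $f(uww_j)$ are $2^{k+1}$-separated. By \eqref{beta},
\[
\inf_j\|f(uww_j)-f(u)\|\le 2^{k+1}\Big(L-\frac{2^p\gamma}{L^{p-1}}\Big)<2^{k+1}(L-\eta).
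\]
Hence one of the words $ww_j$ proves the statement for $k+1$.
\end{proof}

\begin{theorem}[\cite{Bau,BZ}]\label{tree}
Suppose that the Banach space $Y$ has a $K$-equivalent norm whose $(\beta)$-modulus has power type $p>1$ with constant $\gamma$. Then for every $h\ge1$,
\[
c_Y(T^\omega_h)\ge\frac2K\big(\gamma\lfloor\log_2h\rfloor\big)^{1/p}.
\]
In particular $c_Y(T^\omega_h)=\Omega(\log(h)^{1/p})$.
\end{theorem}

\begin{proof}
At the cost of the factor $K$, we work in the equivalent norm. Given a $D$-embedding, Lemma \ref{path} with $u=\emptyset$ and $k=\lfloor\log_2h\rfloor$ gives $k\eta\le D$ for all $0<\eta<2^p\gamma/D^{p-1}$. Thus $D^p\ge2^p\gamma k$.
\end{proof}

\subsection{Parasol graphs}

These graphs were introduced by Dilworth, Kutzarova and Randrianarivony \cite{DKR}. The graph $P^\omega_1$ has vertices $r,b,s,t_1,t_2,\dots$ and edges $\{r,b\}$, $\{b,t_j\}$, $\{t_j,s\}$ for $j\in\bn$. Let $P^\omega_0$ be a single edge. We form $P^\omega_{m+1}$ from $P^\omega_m$ by substituting for each edge a copy of $P^\omega_1$, with $r$ and $s$ at the ends of that edge. Each substitution step multiplies the distances between the old vertices by $3$.

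Here the far end of the path is given in advance, so there is no choice to make. The proof below is the argument of \cite{Bau,BZ}, arranged like that of Lemma \ref{path}.

\begin{theorem}[\cite{Bau,BZ}]\label{parasol}
Under the hypotheses of Theorem \ref{tree}, for every $l\ge1$,
\[
c_Y(P^\omega_l)\ge\frac2K\Big(\frac{2\gamma l}{3}\Big)^{1/p}.
\]
\end{theorem}

\begin{proof}
Work in the equivalent norm. Let $f\colon P^\omega_l\to Y$ be a $D$-embedding, and put $\eta=2^p\gamma/D^{p-1}$ and $L_k=D-\frac23k\eta$. We show by induction on $k\le l$ that $\|f(x)-f(y)\|\le3^kL_k$ for every edge $\{x,y\}$ of $P^\omega_{l-k}$.

This is clear for $k=0$. Assume it for some $k<l$, so that $1\le L_k\le D$. An edge of $P^\omega_{l-k-1}$ is the pair $\{r,s\}$ of a copy of $P^\omega_1$ in $P^\omega_{l-k}$. The vertices $t_j$ of this copy are at mutual distance $2\cdot3^k$ in $P^\omega_l$. Applying \eqref{beta} around $f(b)$ gives
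\begin{align*}
\|f(s)-f(r)\|&\le3^kL_k+\inf_j\|f(t_j)-f(r)\|\\
&\le3^kL_k+2\cdot3^k(L_k-\eta)=3^{k+1}L_{k+1}.
\end{align*}
For $k=l$ we get $L_l\ge0$, that is, $D^p\ge\frac23\,2^p\gamma l$.
\end{proof}

\subsection{Sharpness of the bound for trees}

The $(\beta)$-modulus of $\ell_p$ has power type $p$ (see \cite[Section 1]{BZ}), so the next proposition shows that the order of growth in Theorem \ref{tree} is best possible. The embedding is Bourgain's \cite{Bou}, in the $\ell_p$ form used in \cite{Bau}.

\begin{proposition}
For $1<p<\infty$ and $h\ge1$, we have $c_{\ell_p}(T^\omega_h)\le2\big(p(1+\ln h)\big)^{1/p}$.
\end{proposition}

\begin{proof}
Index the unit vectors of $\ell_p$ by the words, let $1/p+1/q=1$, and put
\[
g(u)=\sum_v(|u|-|v|+1)^{1/q}e_v,
\]
where $v$ runs over the nonempty prefixes of $u$. The nonzero coordinates of $g(ui)-g(u)$ are the numbers $m^{1/q}-(m-1)^{1/q}\le m^{-1/p}$ for $1\le m\le|u|+1$. Hence $\lip(g)^p\le\sum_{m=1}^h1/m\le1+\ln h$. If $u\ne u'$, then one of the two words has $n\ge\rho(u,u')/2$ prefixes that are not prefixes of the other. These coordinates alone give $\|g(u)-g(u')\|_p^p\ge\sum_{m=1}^nm^{p-1}\ge n^p/p$.
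\end{proof}

\section{Applications}

\subsection{Compression}

In Lemma \ref{path}, the lower bound on $f$ is needed only to separate the points $f(uww_j)$, and it may vary with the scale. This gives the compression estimate of Baudier and Gartland \cite[Theorem B]{BG} for Banach space targets.

\begin{proposition}\label{compression}
Let $\bb_Y$ have power type $p>1$ with constant $\gamma$, let $D>0$, and let $\kappa\colon[0,\infty)\to[0,\infty)$ be non-decreasing. Suppose that for every $h$ there is a $D$-Lipschitz map $f\colon T^\omega_h\to Y$ with $\|f(x)-f(y)\|\ge\kappa(\rho(x,y))$ for all $x,y$. Then
\[
\int_1^\infty\Big(\frac{\kappa(t)}{t}\Big)^p\frac{dt}{t}\le\frac{D^p\ln2}{\gamma}.
\]
\end{proposition}

\begin{proof}
Fix $0<\eta<2^p\gamma/D^{p-1}$, and put $\theta_m=\kappa(2^m)/2^m$ and $L_k=D-\eta\sum_{m=1}^k\theta_m^p$. We claim that the conclusion of Lemma \ref{path} holds with the bound $2^kL_k$. In the induction step, the points $f(uww_j)$ are now $2^{k+1}\theta_{k+1}$-separated. If $\theta_{k+1}=0$, the triangle inequality suffices. Otherwise $0<L_k\le D$, and \eqref{beta} gives
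\[
\inf_j\|f(uww_j)-f(u)\|\le2^{k+1}\Big(L_k-\frac{2^p\gamma\,\theta_{k+1}^p}{L_k^{p-1}}\Big)<2^{k+1}L_{k+1}.
\]
This proves the claim. As $h$ is arbitrary, $L_k\ge0$ for all $k$, and so $\sum_{m\ge1}\theta_m^p\le D^p/(2^p\gamma)$. Finally, the integral over $[2^{m-1},2^m]$ is at most $(2\theta_m)^p\ln2$.
\end{proof}

\subsection{Binary trees}

Let $T^2_h$ be the subtree of $T^\omega_h$ formed by the words in the letters $1$ and $2$. The same induction proves Bourgain's lower bound.

\begin{proposition}[\cite{Bou}]
Let $p\ge2$ and $\gamma>0$, and suppose that $\|\frac{x+y}{2}\|\le1-\gamma\|x-y\|^p$ for all $x,y\in B_Y$. Then $c_Y(T^2_h)\ge(\gamma\lfloor\log_2h\rfloor)^{1/p}$.
\end{proposition}

\begin{proof}
If $x,y_1,y_2\in B_Y$ and $\|y_1-y_2\|\ge t$, then $\|x-y_j\|\ge t/2$ for some $j$. Hence \eqref{beta} holds for $\sigma$-separated pairs $(z_1,z_2)$, with $2^{-p}\gamma$ in place of $\gamma$. The proofs of Lemma \ref{path} and Theorem \ref{tree} now apply word for word, with $i,j\in\{1,2\}$.
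\end{proof}

\begin{thebibliography}{99}

\bibitem{Bau} F.~Baudier, \emph{On the $(\beta)$-distortion of some infinite graphs}, arXiv:1411.3915 (2014).

\bibitem{BG} F.~Baudier and C.~Gartland, \emph{Umbel convexity and the geometry of trees}, Adv. Math. \textbf{438} (2024); arXiv:2103.16011.

\bibitem{BKL} F.~Baudier, N.~J. Kalton and G.~Lancien, \emph{A new metric invariant for Banach spaces}, Studia Math. \textbf{199} (2010), 73--94.

\bibitem{BL} F.~Baudier and G.~Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817 (2025).

\bibitem{BZ} F.~Baudier and S.~Zhang, \emph{$(\beta)$-distortion of some infinite graphs}, J. London Math. Soc. (2) \textbf{93} (2016), 481--501; arXiv:1504.04250.

\bibitem{Bou} J.~Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986), 222--230.

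\bibitem{DKR} S.~J. Dilworth, D.~Kutzarova and N.~L. Randrianarivony, \emph{The transfer of property $(\beta)$ of Rolewicz by a uniform quotient map}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6253--6270; arXiv:1408.6424.

\bibitem{JS} W.~B. Johnson and G.~Schechtman, \emph{Diamond graphs and super-reflexivity}, J. Topol. Anal. \textbf{1} (2009), 177--189.

\bibitem{Klo} B.~R. Kloeckner, \emph{Yet another short proof of Bourgain's distortion estimate for embedding of trees into uniformly convex Banach spaces}, Israel J. Math. \textbf{200} (2014), 419--422; arXiv:1302.1738.

\bibitem{Kut} D.~Kutzarova, \emph{$k$-$\beta$ and $k$-nearly uniformly convex Banach spaces}, J. Math. Anal. Appl. \textbf{162} (1991), 322--338.

\bibitem{LR} V.~Lima and N.~L. Randrianarivony, \emph{Property $(\beta)$ and uniform quotient maps}, Israel J. Math. \textbf{192} (2012), 311--323; arXiv:1010.0184.

\bibitem{Mal} R.~Malthaner, \emph{On Matou\v{s}ek-like embedding obstructions of countably branching graphs}, arXiv:2310.03257 (2023).

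\bibitem{Mat} J.~Matou\v{s}ek, \emph{On embedding trees into uniformly convex Banach spaces}, Israel J. Math. \textbf{114} (1999), 221--237.

\end{thebibliography}

\end{document}
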